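\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\Bot}{\operatorname{bot}}
\newcommand{\qed}{\rule{3mm}{3mm}}

\begin{document}

\begin{center}
{\LARGE All Hamiltonian modifications\\[2mm] of the Toda lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

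{\small {\bf Abstract.} Two--component Hamiltonian lattices that are mapped
into the Toda lattice by a local substitution are classified, with no bound on
the range. There are exactly eighteen inequivalent substitutions, twelve of them
in canonical variables. It is also proved that the elliptic Toda lattice admits
no such substitution, and that the triple modified Toda lattice has no local
Hamiltonian structure, as Suris conjectured.}

\section{Introduction}

Suris showed in \cite{S96} that the lattice
\begin{equation}\label{new}
\ddot x_k=\dot x_k\big(e^{x_{k+1}-x_k}-e^{x_k-x_{k-1}}\big)
\end{equation}
is carried by a local substitution into the Toda lattice in Flaschka variables,
\begin{equation}\label{TL}
\dot a_k=a_k(b_{k+1}-b_k),\qquad \dot b_k=a_k-a_{k-1}.
\end{equation}
This gave a Lax representation, a B\"acklund transformation and an implicit
discretization for (\ref{new}). Here we find {\it all} Hamiltonian lattices with
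two variables per site that admit such a substitution. No ansatz is made. The
equations, the substitution and the Poisson bracket may involve any finite
number of neighbours.

The answer consists of eighteen substitutions. Six of them start from first
order systems.
\begin{itemize}
\item[(F0)] The system (\ref{TL}) itself.
\item[(F1)] The Volterra lattice:
\begin{gather*}
\dot\rho_k=\rho_k(\sigma_{k+1}-\sigma_k),\qquad
\dot\sigma_k=\sigma_k(\rho_k-\rho_{k-1}),\\
a_k=\rho_k\sigma_{k+1},\qquad b_k=\rho_k+\sigma_k.
\end{gather*}
\item[(F2)] Four systems, with $\mu,\nu\in\{0,1\}$:
\begin{gather*}
\dot y_k=(y_k^2-\mu)(v_{k+1}-v_k),\qquad \dot v_k=v_k(v_k+\nu)(y_k-y_{k-1}),\\
a_k=(y_k^2-\mu)\,v_k(v_{k+1}+\nu),\qquad b_k=y_kv_k+y_{k-1}(v_k+\nu).
\end{gather*}
\end{itemize}
The other twelve start from Newtonian equations. We write
$\Delta_k=x_k-x_{k-1}$.
\begin{itemize}
\item[(N1)] $\ddot x_k=e^{\Delta_{k+1}}-e^{\Delta_k}$, with
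$a_k=e^{\Delta_{k+1}}$, $b_k=\dot x_k$.
\item[(N2)] $\ddot x_k=\dot x_k(\Delta_{k+1}-\Delta_k)$, with $a_k=\dot x_k$,
$b_k=\Delta_k$.
\item[(N3)] The lattice (\ref{new}), mapped into (F1) in two ways:
\[
(\rho_k,\sigma_k)=(\dot x_k,e^{\Delta_k})\qquad{\rm or}\qquad
(\rho_k,\sigma_k)=(e^{\Delta_{k+1}},\dot x_k).
\]
\item[(N4)] Three lattices $\ddot x_k=\dot x_k(\dot x_k+\nu)(y_k-y_{k-1})$,
$(\mu,\nu)\ne(0,0)$, mapped into (F2) by $v_k=\dot x_k$ and
\[
y_k=-\coth\Delta_{k+1}\quad(\mu=1),\qquad y_k=-1/\Delta_{k+1}\quad(\mu=0).
\]
\item[(N5)] Five lattices, with $r(x)=0,\ 1,\ x,\ x^2,\ x^2-1$:
\begin{gather}
\ddot x_k=\big(\dot x_k^2-r(x_k)\big)
\Big(\frac1{\Delta_k}-\frac1{\Delta_{k+1}}\Big)+\frac12\,r'(x_k),\label{ell}\\
a_k=\frac{\dot x_k^2-r(x_k)}{\Delta_k\Delta_{k+1}},\qquad
b_k=-\frac{\dot x_k+\dot x_{k-1}}{\Delta_k}.\nonumber
\end{gather}
\end{itemize}

Our main result, the Theorem of Section 6, is that this list is complete and has
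no repetitions. We claim no novelty for its individual entries. Lattices of these
types, and substitutions between them, are found in the work of Yamilov
\cite{Y}, Adler and Shabat \cite{AS}, and Suris \cite{S96,S99,S18}. The
classifications in \cite{Y,AS} prescribe a nearest neighbour form of the
equations. The collections \cite{S99,S18} and the constructions \cite{BI,I26}
supply examples, but do not exclude further ones.

Two nonexistence results follow from the method. The first concerns the triple
modified Toda lattice, for which it was conjectured in \cite[Sect.~5.2]{S99} that
no local Hamiltonian structure exists. We prove this in Proposition 4. The second
concerns the elliptic Toda lattice \cite{Y,Kr}, which is (\ref{ell}) with $r$ of
degree 3 or 4 and without multiple roots. Proposition 10 shows that it has no
substitution of any range into (\ref{TL}).

Several ideas are borrowed. Drinfeld and Sokolov \cite{DS} built Miura maps for
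the KdV equation from homogeneous spaces, and Berkeley and Igonin \cite{BI} did
this for lattices. We prove a converse to their construction in the Hamiltonian
case. Poisson brackets on wave functions were studied by Marshall and
Semenov-Tian-Shansky \cite{MS}. The role of Lagrangian subalgebras in Poisson
geometry was discovered by Drinfeld \cite{D}; see \cite{KS} for their
classification. Solving a linear equation diagonal by diagonal, as in Section 4,
is a standard device of the symmetry approach \cite{Y}.

We work over $\C$ and on the infinite lattice $k\in{\mathbb Z}$.

\section{Local substitutions and their relations}

Let the variables $u_k=(u_k^1,u_k^2)$ range over connected domains in $\C^2$, and
let $\cF$ be the field of meromorphic functions of finitely many of them. A family
$f_k$ is {\it local} if, for some $m$, each $f_k$ depends only on
$u_{k-m},\ldots,u_{k+m}$. A bracket is local if the families
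$\{u_k^\alpha,u_{k+j}^\beta\}$ are local and vanish for large $|j|$. The given
domains, equations, substitutions and brackets are assumed invariant under a shift
$k\mapsto k+N$. The usual case is $N=1$, but any $N$ is allowed.

A {\it modification} of the Toda lattice is a local system $\dot u_k=f_k$ together
with local, functionally independent $a_k,b_k\in\cF$ that satisfy (\ref{TL}) by
virtue of this system. It is {\it Hamiltonian} if its flow preserves a nonzero
local Poisson bracket. It is {\it canonical} if this bracket can be chosen so that
all $\{u_k^1,u_k^2\}$ are nonzero and different sites commute, as happens for
$u_k=(x_k,p_k)$.

Two modifications are {\it equivalent} if, after a transformation
\begin{equation}\label{aff}
(a_k,b_k,t)\mapsto(\kappa^2a_k,\ \kappa b_k+c,\ t/\kappa),
\end{equation}
they are related near some point by a holomorphic change of variables
$u'_k=\phi_k(u_{k-m},\ldots,u_{k+m};t)$ that has an inverse of the same kind,
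identifies the flows, and preserves $a_k,b_k$. We allow $\phi_k$ to depend on $k$
and $t$ in order to absorb changes like $x_k\mapsto x_k+c_1k+c_2t$.

Neighbourhoods are products of small polydiscs, one for each site. Each of them
contains points where countably many given nonzero meromorphic functions are
finite and nonzero. We call such points generic.

All the systems of the Introduction are Hamiltonian. Indeed, (F1) and (F2) have
the form $\dot y_k=\Phi_1(y_k)(v_{k+1}-v_k)$, $\dot v_k=\Phi_2(v_k)(y_k-y_{k-1})$.
This flow is generated by the density $\int y\,dy/\Phi_1+\int v\,dv/\Phi_2$ in the
bracket
\[
\{y_k,v_{k+1}\}=\Phi_1(y_k)\Phi_2(v_{k+1}),\qquad
\{y_k,v_k\}=-\Phi_1(y_k)\Phi_2(v_k).
\]
The lattices (N1)--(N4) have the form
$\ddot x_k=\Phi(\dot x_k)(f(\Delta_{k+1})-f(\Delta_k))$. For them
$\{x_k,\dot x_k\}=\Phi(\dot x_k)$, and the density is
$\int\dot x\,d\dot x/\Phi+\int f\,d\Delta$. For (\ref{ell}) with any $r$ one has
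$\{x_k,\dot x_k\}=\dot x_k^2-r(x_k)$ and the density
$\frac12\log(\dot x_k^2-r(x_k))-\log\Delta_k$. So the Newtonian ones are canonical.

Put $z_{2k}=b_k$ and $z_{2k+1}=\log a_k$. Let $M'$ be the $\cF$--span of all
$du_k^\alpha$, and let $M\subset M'$ be the span of all $dz_j$. The number
$n=\dim M'/M$ is the {\it order} of the substitution. A {\it relation} is a sequence
$\gamma_j\in\cF$, $j\in{\mathbb Z}$, such that
\begin{equation}\label{rel}
\sum_j\gamma_j\,\partial z_j/\partial u_s=0
\end{equation}
for every $s$. These sums are finite. Denote the space of relations by $\cR$. For
$\gamma\in\cR$ the form
\[
\theta_k(\gamma)=\sum_{j<2k}\gamma_j\,dz_j=-\sum_{j\ge2k}\gamma_j\,dz_j
\]
involves only finitely many $du_s$, so it belongs to $M'$.

\medskip
{\bf Proposition 1.} {\it {\rm (a)} The order $n$ is finite.

{\rm (b)} A local bracket is determined by the functions $\{z_i,z_j\}$.

{\rm (c)} Each $du_k^\alpha$ is the sum of some $\theta_k(\gamma)$, $\gamma\in\cR$,
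and a combination of the $dz_j$ with $|j-2k|$ bounded uniformly in $k$.}

{\bf Proof.} The $du_k^\alpha$ with $|k|\le K+m$ span a space of dimension
$4K+4m+2$, which contains $4K+2$ independent forms $dz_j$. As $K$ is arbitrary,
$n\le4m$.

Let $\omega_0$ be a column of $n$ forms giving a basis of $M'/M$, and let $\omega_i$
be its translate by $iN$ sites. Each $\omega_i$ gives a basis too. A finitely
supported vector field annihilates $\omega_i$ for large $i$, so it vanishes if it
also annihilates all $z_j$. Suppose that all $\{z_i,z_j\}$ vanish. Applying this
remark first to $\{z_i,\cdot\}$ and then to $\{u_k^\alpha,\cdot\}$, we find that the
bracket is zero. By linearity this proves (b).

We have $\omega_{i+1}=A_i\omega_i+\zeta_i$, where $A_i$ is invertible and, by
periodicity, $\zeta_i$ is a combination of the $dz_j$ with $|j-2iN|$ bounded.
Likewise, for $s=\lfloor k/N\rfloor$ there is a row $e_s$ such that
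$du_k^\alpha-e_s\omega_s$ is a combination of the $dz_j$ with $|j-2k|$ bounded. Define
the other rows by $e_i=e_{i+1}A_i$. Then
$e_{i+1}\zeta_i=e_{i+1}\omega_{i+1}-e_i\omega_i$. The sum of these forms over all $i$ is
zero, which defines a relation $\gamma$. The sum over $i<s$ equals $e_s\omega_s$, and it
differs from $\theta_k(\gamma)$ only in terms with $|j-2k|$ bounded. \qed

\section{Three brackets of the Toda flow\newline and their kernels}

The flow (\ref{TL}) preserves three compatible Poisson brackets, of degrees one, two
and three; see \cite[Sect.~2]{S18}. The last two are due to M.~Adler and
Kupershmidt. We label their linear combinations by polynomials
$q(\lambda)=q_0+q_1\lambda+q_2\lambda^2$. The skew matrix $\pi^q=(\{z_i,z_j\})$ has the
following nonzero entries above the diagonal:
\begin{equation}\label{pi}
\begin{aligned}
-\pi^q_{2k,2k+1}&=q(b_k)+q_2a_k,&\quad -\pi^q_{2k+1,2k+2}&=q(b_{k+1})+q_2a_k,\\
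-\pi^q_{2k,2k+2}&=a_k\big(q_1+q_2(b_k+b_{k+1})\big),& -\pi^q_{2k-1,2k+1}&=q'(b_k),\\
-\pi^q_{2k,2k+3}&=q_2a_k,& -\pi^q_{2k-1,2k+2}&=q_2a_k.
\end{aligned}
\end{equation}
By (\ref{aff}) and a rescaling of the bracket, any $q\ne0$ can be brought to one of
the forms $1$, $\lambda$, $\lambda^2-1$, $\lambda^2$.

Let $q$ be monic of degree $d$. The outermost diagonals of $\pi^q$ are $|i-j|=d+1$, and
they have no zero entries. Hence the kernel of $\pi^q$ on arbitrary sequences has
dimension $2d+2$, and an element of it that vanishes at $2d+2$ consecutive places is
zero. The kernel carries the symmetric form
\[
\cB(\gamma,\gamma')=\sum_{i\le s<j}\pi^q_{ij}\,(\gamma_i\gamma'_j+\gamma'_i\gamma_j).
\]
It does not depend on $s$, because its increment is
$\gamma_s(\pi^q\gamma')_s+\gamma'_s(\pi^q\gamma)_s$.

We describe this form through the Lax representation. Let $\alpha_k=\sqrt{a_k}$. Let $T$
be the symmetric tridiagonal matrix with $T_{kk}=b_k$, $T_{k,k+1}=\alpha_k$, and let $B$
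be the skew tridiagonal matrix with $B_{k,k+1}=\alpha_k/2$. Then (\ref{TL}) reads
$\dot T=[B,T]$, the compatibility condition of
\begin{equation}\label{lin}
T\psi=\lambda\psi,\qquad\dot\psi=B\psi.
\end{equation}
For $\Psi_k=(\psi_k,\alpha_{k-1}\psi_{k-1})^\top$ these equations become
$\Psi_{k+1}=\ell_k\Psi_k$, $\dot\Psi_k={\sf v}_k\Psi_k$, with
\[
\ell_k(\lambda)=\frac1{\alpha_k}\begin{pmatrix}\lambda-b_k&-1\\a_k&0\end{pmatrix},\qquad
{\sf v}_k(\lambda)=\begin{pmatrix}(\lambda-b_k)/2&-1\\a_{k-1}&(b_k-\lambda)/2\end{pmatrix}.
\]
Let $A=\C[\lambda]/(q)$. For $f\in A$ let $\res f$ be the sum of the finite residues of
$f\,d\lambda/q$. Define a group $G$ of dimension $2d+2$, an invariant nondegenerate
quadratic form on its Lie algebra $\fg$, and elements $L_k\in G$, $V_k\in\fg$, as follows:
\[
\begin{array}{c|c|c|c|c}
d&G&\mbox{quadratic form}&L_k&V_k\\ \hline
2&SL_2(A)&X\mapsto\res\tr X^2&\ell_k&{\sf v}_k\\
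1&SL_2(A)\times\C&(X,s)\mapsto\tr X^2-2s^2&(\ell_k,\log\alpha_k)&({\sf v}_k,b_k/2)\\
0&\C^2&(s_1,s_2)\mapsto-2s_1s_2&(\log a_k,b_k)&(b_k,a_{k-1})
\end{array}
\]
We write $\langle\cdot,\cdot\rangle$ for the corresponding bilinear form. In each case
(\ref{TL}) implies
\begin{equation}\label{zc}
\dot L_kL_k^{-1}=V_{k+1}-\Ad L_k\cdot V_k.
\end{equation}
To a solution $\eta_k\in\fg\otimes\cF$ of $\eta_{k+1}=\Ad L_k\cdot\eta_k$ we assign the
sequence $\gamma^\eta$ defined by
\begin{equation}\label{gam}
\langle\eta_{k+1},dL_kL_k^{-1}\rangle=\gamma^\eta_{2k}\,dz_{2k}+\gamma^\eta_{2k+1}\,dz_{2k+1}.
\end{equation}
Below, ${\sf e},{\sf h},{\sf f}$ is the standard basis of $\fs={\mathfrak{sl}}_2(\C)$.

\medskip
{\bf Proposition 2.} {\it The map $\eta\mapsto\gamma^\eta$ is an isomorphism onto
$\ker\pi^q$, and $\cB(\gamma^\eta,\gamma^{\eta'})=\langle\eta_k,\eta'_k\rangle$.}

{\bf Proof.} The traceless solutions of $\eta_{k+1}=\ell_k\eta_k\ell_k^{-1}$ are the matrices
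\[
\eta_{k+1}=\begin{pmatrix}-Q_k&P_{k+1}\\-a_kP_k&Q_k\end{pmatrix}
\]
whose entries satisfy
\begin{equation}\label{PQ}
\begin{aligned}
Q_{k-1}+Q_k&=(\lambda-b_k)P_k,\\
a_kP_{k+1}-a_{k-1}P_{k-1}&=(\lambda-b_k)(Q_k-Q_{k-1}).
\end{aligned}
\end{equation}
Put $\gamma_{2k}=P_k$, $\gamma_{2k+1}=Q_k$. Since
$d\ell_k\ell_k^{-1}=-\frac12{\sf h}\,d\log a_k-a_k^{-1}{\sf e}\,db_k$, we have
$\gamma^\eta=\res\gamma$. We claim that, for any $\lambda$ and $q$,
\begin{equation}\label{Len}
\pi^q\gamma=q(\lambda)\,\pi^1\gamma.
\end{equation}
By the first equation in (\ref{PQ}),
\[
-(\pi^q\gamma)_{2k}=q(b_k)(Q_k-Q_{k-1})+\big(q_1+q_2(\lambda+b_k)\big)(a_kP_{k+1}-a_{k-1}P_{k-1}),
\]
and by the second one this equals $q(\lambda)(Q_k-Q_{k-1})$. Equations (\ref{PQ}) also give
\begin{align*}
q(b_k)P_k+q'(b_k)Q_{k-1}+q_2a_{k-1}P_{k-1}&=q(\lambda)P_k-q'(\lambda)Q_k+q_2a_kP_{k+1},\\
q(b_{k+1})P_{k+1}+q'(b_{k+1})Q_{k+1}+q_2a_{k+1}P_{k+2}&=q(\lambda)P_{k+1}-q'(\lambda)Q_k+q_2a_kP_k.
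\end{align*}
Their difference is the row $2k+1$ of (\ref{Len}).

Now let $\gamma'$ solve (\ref{PQ}) with a second parameter $\lambda'$. Eliminating $Q_{k-1}$,
$P_{k-1}$ and $Q'_{k+1}$ from the six terms on the left, we get
\begin{align*}
-\sum_{i\le2k<j}\pi^q_{ij}\gamma_i\gamma'_j={}&q(\lambda)P_kQ'_k+\chi\,a_kP_kP'_{k+1}-q'(\lambda)Q_kQ'_k\\
&+q_2a_k(P_{k+1}Q'_k-Q_kP'_{k+1}),
\end{align*}
where $\chi=q_1+q_2(\lambda+\lambda')$. The last term cancels on symmetrization. Hence
$\cB(\gamma,\gamma')=\chi\tr(\eta_{k+1}\eta'_{k+1})$ modulo $q(\lambda)$ and $q(\lambda')$. Take
residues in both variables, and use the identity $\res_{\lambda'}(\chi f(\lambda'))=f(\lambda)$,
$f\in A$. This gives the stated formula for the matrix part of $\fg$.

It remains to treat the centre. The sequence $\gamma^0$ with $P_k=0$, $Q_k=1$ satisfies
\begin{equation}\label{g0}
(\pi^q\gamma^0)_{2k}=-2q_2(a_k-a_{k-1}),\qquad(\pi^q\gamma^0)_{2k+1}=-2q_2(b_{k+1}-b_k).
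\end{equation}
For $d=1$ the element $(0,s)$ goes to $-s\gamma^0$, and (\ref{pi}) gives
$\cB(\gamma^0,\gamma^0)=-2$ and $\cB(\gamma^0,\gamma)=-q(\lambda)P_k=0$. For $d=0$ the element
$(s_1,s_2)$ goes to the sequence $P_k=-s_1$, $Q_k=-s_2$, whose square is $-2s_1s_2$.

Thus the map is an isometry of a nondegenerate space into $\ker\pi^q$. It is therefore
injective, and the dimensions agree. \qed

\section{Every substitution is a Poisson map}

For a Hamiltonian modification, the brackets $\Pi_{ij}=\{z_i,z_j\}$ are a priori functions
of $u$, not of $a$ and $b$. Put $c_{2k}=1$, $c_{2k+1}=a_k$. The linearization of (\ref{TL}) is
$\dot\xi=J\xi$, where $(J\xi)_j=c_{j+1}\xi_{j+1}-c_{j-1}\xi_{j-1}$. Invariance of the bracket
gives
\begin{equation}\label{inv}
\dot\Pi=J\Pi+\Pi J^\top.
\end{equation}

{\bf Proposition 3.} {\it For any modification, a skew solution of {\rm(\ref{inv})} with
finitely many nonzero diagonals, each of them local, equals $\pi^q$ for some
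$q\in\C[\lambda]$ of degree at most two.}

{\bf Proof.} Let $\Theta$ be a solution with local diagonals, not necessarily skew, that
vanishes for $j-i>s$. The entry $(i,i+s+1)$ of (\ref{inv}) reads
$c_{i+1}\Theta_{i+1,i+s+1}=c_{i+s}\Theta_{i,i+s}$. A local family whose members all coincide
is constant. Hence, with some $C\in\C$,
\begin{equation}\label{topd}
\Theta_{i,i+s}=C\,c_{i+1}\cdots c_{i+s-1}\quad(s\ge1),\qquad c_i\Theta_{ii}=C\quad(s=0).
\end{equation}
For $s=1,2,3$ the three Toda brackets are solutions with $C\ne0$. We now construct such
solutions for $s\ge4$.

Let $D_j=\partial T/\partial z_{j+1}-\partial T/\partial z_{j-1}$. If $\psi$ solves
(\ref{lin}), then $P_k=\psi_k^2$ and $Q_k=\alpha_k\psi_k\psi_{k+1}$ satisfy
\[
\dot P_k=Q_k-Q_{k-1},\qquad\dot Q_k=a_k(P_{k+1}-P_k).
\]
So $\xi_j=\psi^\top D_j\psi$ solves $\dot\xi=J\xi$. By polarization, so does
$\psi^\top D_j\psi'$ for any two solutions.

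The matrix $\lambda-T$ has the inverse $R=\sum_{s\ge0}\lambda^{-s-1}T^s$. It also has a strictly
lower triangular two--sided inverse $R'$, polynomial in $\lambda$, with
$R'_{k+1,k}=-1/\alpha_k$. Their difference $F=R-R'$ satisfies
\[
TF=FT=\lambda F,\qquad\dot F=BF+FB^\top.
\]
Hence $F$ is a sum of two products $\psi\varphi^\top$ of eigenvectors of $T$, and $\dot F$ is
obtained by the rules $\dot\psi=B\psi$, $\dot\varphi=B\varphi$. It follows that
\[
\Xi_{ij}=\tr(D_iFD_jF^\top)
\]
solves (\ref{inv}). Let $\Pi^{(s)}$ be the coefficient of $\lambda^{-s}$ in $\Xi$. Its diagonals
are local.

For $k\le l$ the leading term of $F_{kl}=R_{kl}$ is $\alpha_k\cdots\alpha_{l-1}\lambda^{k-l-1}$.
Therefore, for $j-i\ge3$, the series $\Xi_{ij}$ starts with a nonzero multiple of
$\lambda^{i-j}$. This term comes from the pair $\partial T/\partial z_{i+1}$,
$\partial T/\partial z_{j-1}$. So for $s\ge4$ the matrix $\Pi^{(s)}$ vanishes for $j-i>s$ and has
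$C\ne0$ in (\ref{topd}). On the main diagonal,
\[
\Xi_{2k+1,2k+1}=R_{kk}^2+R_{k+1,k+1}^2-2R_{k,k+1}^2-\frac{2R_{k,k+1}}{\alpha_k}-\frac1{a_k}.
\]
Thus $\Pi^{(s)}_{2k+1,2k+1}$ is a polynomial in $a,b$, homogeneous of degree $s-2$ for
$\deg b=1$, $\deg a=2$. It is nonzero for $s\ge4$. Indeed, when all $a_j$ and $b_k$ are set to
zero, the first four terms become
\[
\Big(\frac1{\lambda-b_{k+1}}-\frac1\lambda\Big)^2=\sum_{s\ge4}(s-3)\,b_{k+1}^{s-2}\,\lambda^{-s}.
\]

Now let $\Pi$ be as in the statement. By (\ref{topd}) we can remove its upper diagonals one
at a time. So there are $q$ and finitely many constants $C_s$ such that
$\Theta=\Pi-\pi^q-\sum_{s\ge4}C_s\Pi^{(s)}$ vanishes for $j>i$. Since $\Pi$ and $\pi^q$ are skew,
the case $s=0$ of (\ref{topd}) shows that $\sum_sC_s\,a_k\Pi^{(s)}_{2k+1,2k+1}$ is constant. Its
terms have distinct positive degrees in the independent variables $a,b$. Hence all $C_s$
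vanish, and $\Pi=\pi^q$. \qed

\medskip
By Proposition 1(b), $q\ne0$ for a nonzero bracket. This already settles the conjecture on
the triple modified Toda lattice. With $e=\epsilon_1\epsilon_2\epsilon_3$, that system is
\begin{equation}\label{M3}
\begin{aligned}
\dot v_k&=\prod_i(1+\epsilon_iv_k)\,\Big(\frac{y_k}{1-ev_ky_k}-\frac{y_{k-1}}{1-ev_ky_{k-1}}\Big),\\
\dot y_k&=y_k\prod_{i<j}(1+\epsilon_i\epsilon_jy_k)\,
\Big(\frac{v_{k+1}}{1-ev_{k+1}y_k}-\frac{v_k}{1-ev_ky_k}\Big).
\end{aligned}
\end{equation}

{\bf Proposition 4.} {\it If $e\ne0$, the flow {\rm(\ref{M3})} preserves no nonzero local
bracket.}

{\bf Proof.} By Theorems 3.2, 4.2 and 5.1 of \cite{S99}, the system is carried into
(\ref{TL}) by a composition of three rational maps, each denoted there by $M_1$. Interlace the
two fields, $\zeta_{2k}=v_k$, $\zeta_{2k+1}=y_k$, and do the same at the intermediate stages. Each
map then has the form $\zeta'_j=\phi_j(\zeta_{j-1},\zeta_j)$, and for $e\ne0$ it depends on both
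arguments. So $z_j$ is a function of $\zeta_{j-3},\ldots,\zeta_j$ that depends on both extreme
variables. In particular, the $z_j$ are independent.

Given a nonzero invariant local bracket, take the largest $s\ge1$ for which some
$\{\zeta_i,\zeta_{i+s}\}$ is nonzero. Then
\[
\{z_i,z_{i+s+3}\}=\frac{\partial z_i}{\partial\zeta_i}\,
\frac{\partial z_{i+s+3}}{\partial\zeta_{i+s}}\,\{\zeta_i,\zeta_{i+s}\}\ne0.
\]
This contradicts Proposition 3, because $\pi^q_{ij}=0$ for $j-i>3$. \qed

\section{From a substitution to a homogeneous space}

Call a polynomial $q\ne0$ of degree $d\le2$ {\it admissible} for a substitution if $\cR$ is a
$\cB$--isotropic subspace of $\ker\pi^q$. The next two propositions make no use of the flow.

\medskip
{\bf Proposition 5.} {\it {\rm(a)} If $\{z_i,z_j\}=\pi^q_{ij}$ for a local bracket and $q\ne0$, then
$q$ is admissible.

{\rm(b)} If $q$ is admissible, then $\theta_k$ induces an isomorphism $\cR\to M'/M$, and
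$n\le d+1$.

{\rm(c)} If the bracket in {\rm(a)} is canonical, then $n=d+1$.}

{\bf Proof.} (a) Pairing $\sum\gamma_jdz_j=0$ with the finitely supported field $\{z_i,\cdot\}$ gives
$\pi^q\gamma=0$. Next, extend the bracket to one--forms. Using the left sum for
$\theta_k(\gamma)$ and the right sum for $\theta_k(\gamma')$, we get
\[
\{\theta_k(\gamma),\theta_k(\gamma')\}=-\sum_{i<2k\le j}\pi^q_{ij}\gamma_i\gamma'_j.
\]
Skew symmetry of the left side means that $\cB(\gamma,\gamma')=0$.

(b) The map is onto by Proposition 1(c). If $\theta_k(\gamma)\in M$, there is a relation that
equals $\gamma$ far to the left and vanishes far to the right. It lies in $\ker\pi^q$, so it is
zero. Then $\gamma$ vanishes far to the left, and $\gamma=0$. Thus $\dim\cR=n$, and isotropy gives
$n\le d+1$.

(c) For $\gamma\in\ker\pi^q$, the bracket converts $\sum\gamma_jdz_j$ into a vector field that
annihilates $M$. Such fields form the dual space of $M'/M$. For a canonical bracket the field
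vanishes only if $\gamma\in\cR$. Hence $2d+2\le2n$. \qed

\medskip
For a homogeneous space $W$ of $G$, let $\cM(W)$ be the set of sequences $(a_k,b_k,w_k)$ with
\begin{equation}\label{MW}
w_k\in W,\qquad w_{k+1}=L_kw_k.
\end{equation}
All the $z_j$ together with any one $w_k$ are coordinates on it. A subalgebra $\fh\subset\fg$ is
{\it coisotropic} if $\fh^\perp\subset\fh$.

\medskip
{\bf Proposition 6.} {\it An admissible $q$ determines a coisotropic subalgebra $\fh\subset\fg$ of
codimension $n$ with the following property. Let $W$ be a homogeneous space of $G$ with isotropy
algebra $\fh$. Then near each point of a dense set there are local functions $w_k(u)\in W$ such
that $u\mapsto(a,b,w)$ is a change of variables onto a piece of $\cM(W)$, with a local inverse.}

{\bf Proof.} Let $\fh_k\subset\fg\otimes\cF$ be the orthogonal complement of
$\{\eta_k:\gamma^\eta\in\cR\}$. By Propositions 2 and 5 it has codimension $n$ and contains
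$\fh_k^\perp$. Also $\fh_{k+1}=\Ad L_k\cdot\fh_k$. For $g_{ki}=L_{k-1}\cdots L_i$, formula
(\ref{gam}) gives
\begin{equation}\label{dg}
\langle\eta_k,dg_{ki}\,g_{ki}^{-1}\rangle=\sum_{2i\le j<2k}\gamma^\eta_j\,dz_j.
\end{equation}

{\it Step 1: $\fh_k$ is local.} The space $\ker\pi^q$ is finite--dimensional, so finitely many of
the conditions (\ref{rel}) cut out $\cR$ in it. By periodicity there is an $l$ such that any $l$
consecutive values of $s$ suffice. Let $m$ be the range of the substitution, and let $I$ be an
interval of $l$ sites in $[i+m,k-m-1]$. By (\ref{dg}), the vectors
\begin{equation}\label{span}
(\partial g_{ki}/\partial u_s^\alpha)\,g_{ki}^{-1},\qquad s\in I,\quad\alpha=1,2,
\end{equation}
span $\fh_k$. Taking $i=k-2m-l$, we see that $\fh_k$ depends only on sites at a bounded distance
from $k$. Fix a generic point $u^*$ at which all the families (\ref{span}) have their generic
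rank. Near $u^*$ each $\fh_k$ is a holomorphic family of subspaces of $\fg$.

{\it Step 2: $\fh_k$ is a subalgebra.} Take $I$ so far to the left of $k$ that $\fh_k$ does not
depend on the $u_s$ with $s\in I$, and freeze all the other variables. The form
$\vartheta=dg_{ki}\,g_{ki}^{-1}$ then takes values in the fixed space $\fh_k$ and spans it. For two
coordinate fields $\partial,\partial'$, the Maurer--Cartan equation gives
\[
[\vartheta(\partial),\vartheta(\partial')]=\partial\vartheta(\partial')-\partial'\vartheta(\partial)\in\fh_k.
\]
We set $\fh=\fh_0(u^*)$.

{\it Step 3: construction of $w_k$.} Choose $w_0^*\in W$ with isotropy algebra $\fh$, and put
$w^*_{k+1}=L_k(u^*)w_k^*$. Let $u^{[s]}$ be obtained from $u$ by replacing $u_j$ with $u_j^*$ for all
$j<s$. Define
\[
w_k^{[s]}=g_{ki}(u^{[s]})\,w_i^*,\qquad i\ll s.
\]
This point does not depend on $i$. By Step 1, $\fh_i(u^{[s]})=\fh_i(u^*)$, so the isotropy algebra of
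$w_k^{[s]}$ is $\fh_k(u^{[s]})$. For $s\le j<k-m$, the derivative of $w_k^{[s]}$ with respect to
$u_j^\alpha$ is the action of $(\partial g_{ki}/\partial u_j^\alpha)g_{ki}^{-1}$ on this point. That
vector lies in $\fh_k$, so the derivative vanishes. Hence $w_k=w_k^{[s]}$ is the same for all
$s\le k-m$ and depends only on $u_{k-m},\ldots,u_{k+m-1}$. It satisfies (\ref{MW}).

{\it Step 4: inversion.} An element $\eta_k\in\fh_k^\perp$ is a covector on $W$ at $w_k$.
Differentiating (\ref{MW}), we get
\[
\langle\eta_{k+1},dw_{k+1}\rangle-\langle\eta_k,dw_k\rangle=
\gamma^\eta_{2k}\,dz_{2k}+\gamma^\eta_{2k+1}\,dz_{2k+1}.
\]
Since the $w_k$ are local, we may sum over all sites to the left of $k$:
\begin{equation}\label{dw}
\langle\eta_k,dw_k\rangle=\theta_k(\gamma^\eta).
\end{equation}
By Proposition 5(b), the $n$ components of $dw_k$ and all the $dz_j$ are independent. By
Proposition 1(c), $du_k$ is a combination of $dw_k$ and of the $dz_j$ with $|j-2k|$ bounded. So near
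a generic point of our neighbourhood, $u_k$ is a holomorphic function of $w_k$ and of these $z_j$.
\qed

\medskip
The substitution in turn fixes the flow, up to a moving frame.

\medskip
{\bf Proposition 7.} {\it Any local flow on a piece of $\cM(W)$ that induces {\rm(\ref{TL})} is brought
to the form $\dot w_k=V_kw_k$ by a change of variables $w_k\mapsto\phi_k(w_k;t)$.}

{\bf Proof.} Put $Y_k=\dot w_k-V_kw_k$. This tangent vector depends on $w_k$ and on the $z_j$ near the
site $k$. By (\ref{zc}), $Y_{k+1}=(L_k)_*Y_k$, and hence $Y_l=(g_{lk})_*Y_k$. A product of three
consecutive factors $L_i$ is a submersion onto $G$ as a function of its six variables $z_j$. This
follows from (\ref{dg}), since $\gamma^\eta\ne0$ cannot vanish at six consecutive places.

Thus for $l\gg k$ the quantities $w_k$, $g_{lk}$, the $z_j$ near $k$ and the $z_j$ near $l$ are
independent. In these variables $Y_l$ does not involve the $z_j$ near $k$. So $Y_k$ depends on $w_k$
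alone. Varying $g_{lk}$, we then see that the field $Y_k$ commutes with the action of $\fg$. The change
$w_k\mapsto\exp(-tY_k)w_k$ preserves (\ref{MW}) and removes $Y_k$. \qed

\section{The eighteen modifications}

Put $\fn=\C{\sf e}$, $\ft=\C{\sf h}$, $\fb=\ft+\fn$ and $\ft^\perp=\C{\sf e}+\C{\sf f}$.

\medskip
{\bf Proposition 8.} {\it For $q=1,\ \lambda,\ \lambda^2-1,\ \lambda^2$, the conjugacy classes of coisotropic
subalgebras of $\fg$ are those in the second column of the table. Here $\mu\in\{0,1\}$, and $\lambda_1$ is a
root of $q$.}
\[
\begin{array}{l|l|l}
q&\fh&\mbox{modification}\\ \hline
\mbox{any}&\fg&\mbox{(F0)}\\
d\ge1&\mbox{all elements with }X(\lambda_1)\in\fb&\mbox{(F1)}\\
\lambda^2-\mu&\fb+\lambda\fb&\mbox{(F2)},\ \nu=1\\
\lambda^2&\ft+\lambda\fs;\quad\fn+\lambda\fs&\mbox{(F2)},\ \nu=0,\ \mu=1;\ 0\\ \hline
1&0\oplus\C;\quad\C\oplus0&\mbox{(N1); (N2)}\\
\lambda&\fn+\C({\sf h},\pm1)&\mbox{(N3)}\\
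\lambda^2-\mu&\fb+\lambda\fn&\mbox{(N4)},\ \nu=1\\
\lambda^2&\lambda\fs&\mbox{(N4)},\ \nu=0\\
\lambda^2-1&\fs;\quad\fn+\lambda\fb&\mbox{(N5)},\ r=x^2-1;\ x^2\\
\lambda^2&\fs;\quad\fn+\lambda\fb;\quad\ft+\lambda\ft^\perp&\mbox{(N5)},\ r=x;\ 0;\ 1
\end{array}
\]
{\it The twelve subalgebras in the lower part are those with $\fh^\perp=\fh$.}

{\bf Proof.} For $q=1$ the proper coisotropic subspaces are the two isotropic lines.

Let $q=\lambda$. If $\fh$ projects onto $\fs$, then $\fh\supset[\fh,\fh]=\fs$, and $\fh=\fg$ because the centre
is not isotropic. Otherwise we may assume $\fh\subset\fb\oplus\C$. Then $\fh\supset\fh^\perp\supset\fn$, and
$\fh/\fn$ is either the plane $\ft\oplus\C$ or one of its two isotropic lines. The two lines are not
conjugate: they differ in the central part of the element acting on $\fn$ with eigenvalue 2.

Let $q=\lambda^2-1$. Evaluation at $\pm1$ identifies $\fg$ with $\fs\oplus\fs$, and the form with half the
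difference of the trace forms. If both projections of $\fh$ are onto, then $\fh$ is $\fg$ or the graph of an
automorphism, which is conjugate to the diagonal. If just one is onto, the second derived algebra of $\fh$ is
that summand. Then $\fh$ meets the other summand in a proper coisotropic subalgebra, that is, in a Borel
subalgebra. If neither is onto, we may assume $\fh\subset\fb\oplus\fb$. Then $\fh\supset\fn\oplus\fn$, and the
quotient is $\ft\oplus\ft$ or one of its isotropic lines $\ft$, $\lambda\ft$. These act on $\fn\oplus\fn$ with
equal and with opposite weights, respectively.

Let $q=\lambda^2$. The form is $\langle X+\lambda Y,X'+\lambda Y'\rangle=\tr(XY'+YX')$. Let $\fp$ be the
projection of $\fh$ to $\fs$, and let $\lambda\fm=\fh\cap\lambda\fs$. Then $\fm$ is a $\fp$--module. It contains
$\fp^\perp$, the complement in the trace form, since $\lambda\fp^\perp\subset\fh^\perp$. If $\fm=\fp^\perp$, then
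$\dim\fh=3$ and $\fh$ is isotropic. We show that $\fh=\fp+\lambda\fm$ after a conjugation. This is clear if
$\fm=\fs$, which includes the case $\fp=0$. Three cases remain.
\begin{itemize}
\item $\fp=\C X$ with $X={\sf e}$ or ${\sf h}$, and $\fm=\fp^\perp$. Isotropy of $X+\lambda Y\in\fh$ gives
$Y\in\fm$.
\item $\fp=\fb$, and $\fm=\fn$ or $\fb$. After a conjugation by $\exp(\lambda\fs)$, some ${\sf h}+c\lambda{\sf h}$
lies in $\fh$. If $\fm=\fn$, isotropy gives $c=0$. If $\fm=\fb$, we subtract $c\lambda{\sf h}$. So
${\sf h}\in\fh$, and $\fh$ is the sum of its weight spaces. Since $\lambda{\sf e}\in\fh$, also ${\sf e}\in\fh$.
\item $\fp=\fs$ and $\fm=0$. Then $\fh$ is a Levi subalgebra, hence conjugate to $\fs$.
\end{itemize}
The ten resulting pairs $(\fp,\fm)$ are pairwise nonconjugate, and they are those of the table. \qed

\medskip
{\bf Theorem.} {\it Every Hamiltonian modification of the Toda lattice is equivalent to one of the eighteen
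modifications {\rm(F0)--(F2), (N1)--(N5)}, and these are pairwise inequivalent. Every canonical modification is
equivalent to one of the twelve {\rm(N1)--(N5)}, by a change of variables that preserves the bracket up to a
constant factor.}

{\bf Proof.} By Propositions 3 and 5--8, a Hamiltonian modification is equivalent to some $\cM(W)$ with the flow
$\dot w_k=V_kw_k$, where the isotropy algebra of $W$ is in the table. For each entry we exhibit such a $W$, and
local coordinates near generic points of $\cM(W)$ in which $a_k,b_k$ take the listed form. We also check that the
listed equations imply (\ref{TL}). Proposition 7 then identifies the flows.

\smallskip
{\it The cases} (F0), (N1), (N2). For (F0), $W$ is a point. For the other two, $W=\C$, and (\ref{MW}) reads
$w_{k+1}=w_k+\log a_k$ or $w_{k+1}=w_k+b_k$. Take $(x_k,\dot x_k)=(w_k,b_k)$ or $(w_{k+1},a_k)$, respectively.

\smallskip
{\it The case} (F1). We use the identity
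\begin{equation}\label{Ric}
\ell_k\binom1{-\sigma_k}=-\frac{\rho_k}{\alpha_k}\binom1{-\sigma_{k+1}}
\quad\Longleftrightarrow\quad\rho_k+\sigma_k=b_k-\lambda,\ \ \rho_k\sigma_{k+1}=a_k.
\end{equation}
Move the root $\lambda_1$ to zero, and take $W={\mathbb P}^1$, $w_k=[1:-\sigma_k]$. This gives the substitution
(F1). Differentiating it by the Volterra equations gives (\ref{TL}).

\smallskip
{\it The case} (N3). Let $(g,s)\in G$ act on $W=\C^2\setminus\{0\}$ by $e^{\mp s}g$, and write
$w_k=(-1)^ke^{\mp x_k}(1,-\sigma_k)^\top$. By (\ref{Ric}), the upper sign gives $\sigma_k=e^{\Delta_k}$, and the
lower sign gives $\rho_k=e^{\Delta_{k+1}}$. The remaining Volterra variable is the coordinate $\dot x_k$. In both
cases (\ref{new}) implies (F1).

\smallskip
{\it The case} (F2). Let $K=\C[\epsilon]/(\epsilon^2-\mu)$ and $q=\lambda^2-\mu\nu$. The group $G$ acts on $K^2$
through $\lambda\mapsto\nu\epsilon$. For $(\mu,\nu)\ne(0,0)$ take the open orbit in ${\mathbb P}^1(K)$. It is the
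orbit of the vector $(1,0)^\top$ if $\nu=1$, and of $(1,\epsilon)^\top$ if $\nu=0$. The isotropy algebras are
$\fb+\lambda\fb$ and $\ft+\lambda\fs$.

Apply (\ref{Ric}) over $K$, with scalar $a_k,b_k$. A generic $\rho_k$ has the form $(y_k+\epsilon)v_k$ with scalar
$y_k,v_k$. The product $\rho_k\sigma_{k+1}$ is scalar exactly when $\sigma_{k+1}$ is a scalar multiple of
$y_k-\epsilon$, and the $\epsilon$--part of $\rho_k+\sigma_k=b_k-\nu\epsilon$ fixes the multiple. So
\begin{equation}\label{yv}
\rho_k=(y_k+\epsilon)v_k,\qquad\sigma_k=(y_{k-1}-\epsilon)(v_k+\nu),
\end{equation}
which gives the substitution (F2).

For $\mu=\nu=0$ let $G$ act on $W=\C^2\setminus\{0\}$ through $\lambda\mapsto0$, and write
$w_k=v_k^{-1/2}(1,-\sigma_k)^\top$. Then (\ref{Ric}) gives $\rho_k/v_k=\sigma_{k+1}/v_{k+1}$. Calling this $y_k$, we
get (\ref{yv}) with $\epsilon=0$. In all four cases, logarithmic differentiation of (\ref{yv}) shows that (F2)
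implies the Volterra equations, and hence (\ref{TL}).

\smallskip
{\it The case} (N4). Take the orbits of the same two vectors in $(K^2\setminus\{0\})/\C^*={\mathbb P}^3$. The
isotropy algebras are $\fb+\lambda\fn$ and $\lambda\fs$. Write $w_k$ as the class of
$e^{-\epsilon x_k}(1,-\sigma_k)^\top$. In addition to (\ref{yv}), equation (\ref{MW}) now requires
$e^{-\epsilon\Delta_{k+1}}$ to be a scalar multiple of $y_k+\epsilon$. This is the formula for $y_k$ in (N4). Since
$dy_k/d\Delta_{k+1}=y_k^2-\mu$, the equations (N4) imply (F2).

\smallskip
{\it The case} (N5). Let $\mu$ be the coefficient of $x^2$ in $r$, and let $q=\lambda^2-\mu$. Let
$X+\lambda Y\in\fg$ act on pairs $(Z,x)\in\fs\times\C$ by
\[
\delta Z=[X,Z]+r'(x)\,Y,\qquad\delta x=\tr YZ.
\]
This is an affine representation, because $[[Y,Y'],Z]=2Y\tr Y'Z-2Y'\tr YZ$. It integrates to the simply connected
group $G$ and preserves the quadric $\frac12\tr Z^2=r(x)$. For $r=x^2-1,\ x^2,\ x,\ 0,\ 1$ take, in this order, the
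points $(0,1)$, $({\sf e},0)$, $(0,0)$, $({\sf e},0)$, $({\sf h},0)$. Their isotropy algebras are those of the table,
so their orbits $W$ are open in the quadric.

Write $w_{k+1}=(Z_{k+1},x_k)$, and call the upper left entry of $Z_{k+1}$ the coordinate $\dot x_k$. We have
$\ell_k(\lambda)=\ell_k(0)\exp(-\lambda{\sf f})$. The right factor subtracts $Z_{12}$ from $x$ and changes no entry of
$Z$ except $Z_{21}$. The left factor conjugates $Z$. Hence (\ref{MW}) amounts to
\[
Z_{k+1}=\begin{pmatrix}\dot x_k&-\Delta_{k+1}\\a_k\Delta_k&-\dot x_k\end{pmatrix},\qquad
\dot x_k+\dot x_{k-1}=-b_k\Delta_k,
\]
together with the equation of the quadric, $\dot x_k^2-a_k\Delta_k\Delta_{k+1}=r(x_k)$. This is the substitution
(N5).

By (\ref{ell}), the logarithmic derivative of $\dot x_k^2-r(x_k)$ is
$2\dot x_k(\Delta_k^{-1}-\Delta_{k+1}^{-1})$. This gives $\dot a_k=a_k(b_{k+1}-b_k)$. Moreover,
\[
\dot b_k=a_k-a_{k-1}+\frac{r(x_k)-r(x_{k-1})}{\Delta_k^2}-\frac{r'(x_k)+r'(x_{k-1})}{2\Delta_k},
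\]
and the last two terms cancel because $\deg r\le2$. This proves that the list is complete.

\smallskip
{\it Inequivalence.} The admissible polynomials, together with zero, form a linear space. So the one of least degree
is unique up to a factor. An equivalence preserves $n$ and $\cR$. It therefore preserves this polynomial and the class
of the corresponding $\fh$, up to the affine change of $\lambda$ induced by (\ref{aff}). Such changes do not mix the
entries of the table. By (\ref{dw}), the relations of $\cM(W)$ are exactly those given by the covectors on $W$. It thus
suffices to show that the $q$ of the table has the least degree, where we take $q=1$ for (F0) and $q=\lambda$ for (F1).

For (F0) this is clear. For (N1)--(N5) it follows from $d=n-1$ and Proposition 5(b). The relation $\gamma$ of (F1) solves
(\ref{PQ}) at $\lambda=0$ and has $P_{k+1}/P_k=\rho_k/\sigma_{k+1}\ne1$. So $\pi^1\gamma\ne0$, and constants are not
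admissible. The relations of (N3) are spanned by the same $\gamma$ and by $\gamma'\pm\gamma^0$, where $\gamma'$ also solves
(\ref{PQ}) at $\lambda=0$. If $\pi^q$ annihilates both, then $q(0)=0$ by (\ref{Len}), and then $q_2=0$ by (\ref{g0}). So
(N3) has no admissible quadratic polynomial, whereas (F2) has one. If (F2) also had an admissible linear polynomial,
Propositions 6 and 8 would identify its substitution with (N3). Hence the least degree for (F2) is two.

\smallskip
{\it The canonical case.} By Proposition 5(c), $\fh^\perp=\fh$, so we are in the lower part of the table. The given
bracket and that of the listed lattice both yield admissible polynomials of the least degree $n-1$. These are
proportional, and by Proposition 1(b) so are the brackets. \qed

\medskip
The twelve substitutions involve only eight Newtonian lattices. Indeed, the variable $2x_k+\nu t$ for $\mu=0$, or
$\exp(2x_k+\nu t)$ for $\mu=1$, turns the equations (N4) into (\ref{ell}) with $r=\nu$ or $r=\nu x^2$, respectively.

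\section{Nearest neighbour interaction\newline and the elliptic Toda lattice}

For lattices of the form
\begin{equation}\label{nn}
\ddot x_k=f_k(x_{k-1},x_k,\dot x_k,x_{k+1}),\qquad\partial f_k/\partial x_{k\pm1}\not\equiv0,
\end{equation}
our equivalence reduces to the classical one.

\medskip
{\bf Proposition 9.} {\it An invertible local change of variables between two lattices {\rm(\ref{nn})} is a point
transformation $x'_k=\phi_k(x_{k+s};t)$ with a fixed $s$.}

{\bf Proof.} Give $x_k$ the weight $2k$ and $\dot x_k$ the weight $2k+1$. Let $\Top f$ be the largest weight of a
variable on which $f$ depends. Define $\Bot f$ as the smallest weight, but with $\dot x_k$ now of weight $2k-1$. Then
$\Top f\ge\Bot f$, with equality only if $f$ depends on a single $x_k$ and on $t$. By (\ref{nn}),
$\Top\dot f=\Top f+1$ and $\Bot\dot f=\Bot f-1$.

Put $\tau_k=\Top x'_k$. By locality, $\tau_k-2k$ is bounded. The equation of motion for $x'_k$ shows that the largest of
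$\tau_{k-1}$, $\tau_k+2$, $\tau_{k+1}$ is attained at least twice. If $\tau_{k-1}\ge\tau_k+2$ for some $k$, this forces
$\tau_{j-1}=\tau_j+2$ for all $j<k$, which contradicts locality. Hence $\tau_{k+1}=\tau_k+2$ for all $k$.

So $\Top x'_k=2k+s_+$ and, in the same way, $\Bot x'_k=2k+s_-$, with $s_-\le s_+$. It follows that
$\Top f=\Top'f+s_+$ and $\Bot f=\Bot'f+s_-$ for every $f$, where the primes refer to the new variables. For $f=x_k$ we
get $0=(\Top'f-\Bot'f)+(s_+-s_-)$. Hence $s_+=s_-$. \qed

\medskip
Thus a Hamiltonian lattice (\ref{nn}) that has a substitution of any range into (\ref{TL}) is point equivalent to one of
the eight lattices above, up to a scaling of time.

\medskip
{\bf Proposition 10.} {\it If $r$ has degree $3$ or $4$ and no multiple roots, then no substitution makes
{\rm(\ref{ell})} a modification of the Toda lattice.}

{\bf Proof.} The lattice is canonical. Suppose that it is a modification. After a shift of $k$ and a scaling of $t$, which
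multiplies $r$ by a constant, some transformation $X_k=\phi_k(x_k;t)$ takes it to (N1), (N2), (N3) or (N5). With
$\phi'_k=\partial\phi_k/\partial x_k$ we have
\[
\frac{\partial\ddot X_k}{\partial X_{k+1}}=\frac{\phi'_k}{\phi'_{k+1}}\cdot\frac{\dot x_k^2-r(x_k)}{(x_k-x_{k+1})^2}.
\]
This is quadratic in the velocity, which excludes (N1)--(N3). For (N5) with a polynomial $\hat r$, the left side is
$(\dot X_k^2-\hat r(X_k))/(X_k-X_{k+1})^2$. Comparing the powers of $\dot x_k$, we get
\[
\frac{\phi'_k\phi'_{k+1}}{(\phi_k-\phi_{k+1})^2}=\frac1{(x_k-x_{k+1})^2},\qquad
\frac{\partial\phi_k}{\partial t}=0,\qquad r=\frac{\hat r(\phi_k)}{(\phi'_k)^2}.
\]
Integrating the first equation in $x_k$ shows that $\phi_k$ is a M\"obius transformation. By the third, $r$ and $\hat r$ are
equivalent as binary quartic forms. But $\deg\hat r\le2$, so this form is zero or has a multiple root, contrary to the
assumption on $r$. \qed

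\section{Discretizations sharing the Lax matrix}

The implicit discretizations of \cite{S96} are parametrizations of the map
\begin{equation}\label{dTL}
\widetilde a_k=a_k\frac{\beta_{k+1}}{\beta_k},\quad
\widetilde b_k=b_k+h\Big(\frac{a_k}{\beta_k}-\frac{a_{k-1}}{\beta_{k-1}}\Big),\quad
\beta_k=1+hb_k-\frac{h^2a_{k-1}}{\beta_{k-1}}.
\end{equation}
On the infinite lattice we read it as a formal power series in $h$ with local coefficients. It preserves every $\pi^q$
\cite[Sect.~5]{S18}.

One formula lifts this map to all eighteen modifications. It acts on wave functions by the usual Darboux transformation
\[
\widetilde\psi_k=\frac{\beta_k\psi_k+h\alpha_k\psi_{k+1}}{\sqrt{\beta_k(1+h\lambda)}},
\]
that is, by $\widetilde\Psi_k={\sf u}_k\Psi_k$ with the unimodular matrix
\[
{\sf u}_k=\frac1{\sqrt{\beta_k(1+h\lambda)}}
\begin{pmatrix}\beta_k+h(\lambda-b_k)&-h\\h\widetilde a_{k-1}&\beta_k\end{pmatrix}=I+h{\sf v}_k+O(h^2).
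\]
For $d=2,1,0$ let $U_k$ be ${\sf u}_k$, $({\sf u}_k,\frac12\log\beta_k)$ and $(\log\beta_k,\,ha_{k-1}/\beta_{k-1})$,
respectively. Then $\widetilde L_kU_k=U_{k+1}L_k$. So $\widetilde w_k=U_kw_k$ is a map of $\cM(W)$ that discretizes the flow
$\dot w_k=V_kw_k$. It is Poisson by Proposition 1(b), applied at each order in $h$.

One of the parametrizations in \cite{S96} depends on the step $h$. This freedom does not enlarge the list.

\medskip
{\bf Proposition 11.} {\it Let a local substitution and a local bracket, of range independent of $h$, depend
holomorphically on $h$. At $h=0$ let the bracket be nonzero and the $a_k,b_k$ independent. Suppose that a formal map
$\widetilde u_k=u_k+hf_k+O(h^2)$ with local coefficients preserves the bracket and induces {\rm(\ref{dTL})}. Then for each
small $h$ the substitution is one of the eighteen, up to {\rm(\ref{aff})} and an invertible local change of variables. For a
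canonical bracket it is one of the twelve.}

{\bf Proof.} Both $\Pi=(\{z_i,z_j\})$ and every $\pi^q$ satisfy the linear equation
$\widetilde\Pi={\cal J}\Pi{\cal J}^\top$, where ${\cal J}=I+hJ+O(h^2)$ is the Jacobi matrix of (\ref{dTL}) in the variables
$z$. Suppose that $\Pi-\pi^q=h^s\Theta+O(h^{s+1})$, where $q$ may depend on $h$. The terms of order $h^{s+1}$ show that
$\Theta$ solves (\ref{inv}) along the limiting flow. By Proposition 3, $\Theta$ can be absorbed into $q$.

By induction $\Pi=\pi^q$, with $q$ a formal series in $h$. Formulas (\ref{pi}) express $q_2,q_1,q_0$ through entries of
$\Pi$. So $q$ is holomorphic in $h$, and it is nonzero for small $h$. The $z_j$ remain independent, because a finitely
supported relation would lie in $\ker\pi^q$. Now apply Propositions 5, 6 and 8 and the coordinates of Section 6, none of
which uses the dynamics. \qed

\section{Conclusion}

A Hamiltonian modification of the Toda lattice is determined by a polynomial $q$ of degree at most two and a coisotropic
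subalgebra of a Lie algebra of dimension at most six. Its order is therefore at most three, whatever the range of the
formulas in which it is first written. The Newtonian lattices correspond to Lagrangian subalgebras. The lattice (\ref{new})
is the only one that belongs to the quadratic bracket, and it realizes this bracket in exactly two ways.

Two neighbouring problems are not solved here. Modifications without a local invariant bracket exist, as (\ref{M3}) shows,
and we have not classified them. The explicit discretizations of \cite{S96} use the brackets of the relativistic Toda
hierarchy, so their classification would need analogues of Propositions 2 and 3 for those brackets.

\end{document}
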